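\documentclass[a4paper,11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\usepackage[british]{babel}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\G}{\mathcal G}
\newcommand{\Z}{\mathbb Z}

\title{A corrected homotopy decomposition of gauge groups over $S^3$-bundles over $S^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be the total space of an $S^3$-bundle over $S^4$ with a cross section, and let $G$ be a simply connected simple compact Lie group with $\pi_6(G)=0$. A theorem of Membrillo-Solis states that every $G$-gauge group over $M$ is, up to homotopy, the product of a gauge group over $S^4$ and a mapping space which does not depend on the principal bundle. We show that this statement is false, already for $M=S^3\times S^4$ and $G=SU(4)$. A short argument with clutching functions gives the correct decomposition for all $M$, all $G$ and all bundles, and recovers the original one whenever a certain Samelson product vanishes. We also correct the $p$-local decomposition for total spaces with torsion in homology.
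\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

The automorphisms of a principal $G$-bundle which cover the identity of the base form a topological group, the gauge group of the bundle. One way to determine its homotopy type is to split off a gauge group over a sphere and identify what remains. Theriault did this for simply connected $4$-manifolds \cite{Th}, and Membrillo-Solis adapted his method to $S^3$-bundles over $S^4$ \cite{MS}. Later work deals with connected sums of sphere bundles \cite{MS2}, and with sphere bundles over $S^n$ when $\pi_{n-1}(G)=0$ \cite{Hu}. The purpose of this paper is to replace the proof of the main theorem of \cite{MS} by a direct calculation. The calculation shows that the statement has to be changed as well.

Regard $S^3$ as the group of unit quaternions. For $l\in\Z$ and $m\geq0$, let $\pi:M_{l,m}\to S^4$ be the $S^3$-bundle whose clutching function sends $x\in S^3$ to the rotation $y\mapsto x^{l+m}yx^{-l}$. When $m=0$ the fixed point $y=1$ defines a cross section $s$, and we put
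$$Y_l=M_{l,0}/s(S^4)=S^3\cup e^7 .$$
Throughout, $G$ is a simply connected simple compact Lie group with $\pi_6(G)=0$, and $\epsilon:S^3\to G$ generates $\pi_3(G)\cong\Z$. Let $Q_k\to S^4$ be the principal $G$-bundle classified by $k\in\Z$. Every principal $G$-bundle over $M_{l,m}$ is isomorphic to some $P_k=\pi^*Q_k$ (Proposition \ref{p:bundles}). We write $\G^k(S^4)$ and $\G^k(M_{l,m})$ for the gauge groups of $Q_k$ and $P_k$. A subscript $*$ indicates the subgroup acting trivially on the fibre over the basepoint.

According to \cite[Theorem 1.1]{MS}, for all $l$ and $k$ one has
\begin{equation}\label{e:claim}
\G^k(M_{l,0})\simeq\G^k(S^4)\times\Map_*(Y_l,G),
\end{equation}
where the last factor is $\Omega^3G\times\Omega^7G$ if $l\equiv0\pmod{12}$. \emph{We do not prove \eqref{e:claim} in this generality, because it is false.} For $G=SU(4)$, $l=0$ and $k=1$, the fundamental group of the left side is $\Z\oplus\Z_2$ and that of the right side is $\Z\oplus\Z_{24}$. Remark \ref{r:check} verifies this independently of our decompositions.

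To state the correct result, write $[a,b]=aba^{-1}b^{-1}$, identify $S^6$ with $S^3\wedge S^3$, and define
\begin{align*}
\partial&:G\to\Omega^3G, & \partial(g)(x)&=[\epsilon(x),g],\\
\lambda&:\Omega^3G\to\Omega^6G, & \lambda(h)(x\wedge y)&=[\epsilon(x),h(y)],\\
\omega^*&:\Omega^3G\to\Omega^6G, & \omega^*(h)(x\wedge y)&=h([x,y]).
\end{align*}
Up to sign, $\lambda$ is $\Omega^3\partial$, and on homotopy groups it is the Samelson product with $\epsilon$. The map $\omega^*$ is precomposition with the commutator $\omega\in\pi_6(S^3)\cong\Z_{12}$, so $12\,\omega^*\simeq *$.

\begin{theorem}\label{t:main}
For $l,k\in\Z$, let $K_{l,k}$ be the homotopy fibre of $l\omega^*+k\lambda:\Omega^3G\to\Omega^6G$. There are homotopy equivalences
$$\G^k(M_{l,0})\simeq\G^k(S^4)\times K_{l,k},\qquad \G^k_*(M_{l,0})\simeq\Omega^4G\times K_{l,k}.$$
Moreover $K_{l,0}\simeq\Map_*(Y_l,G)$, and if $l\equiv0\pmod{12}$ then $K_{l,k}\simeq\Omega^3\G^k(S^4)$.
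\end{theorem}

Thus \eqref{e:claim} omits the term $k\lambda$, and it is valid whenever that term vanishes.

\begin{cor}\label{c:valid}
The map $\lambda$ has finite order $N$, depending only on $G$. If $N$ divides $k$, then \eqref{e:claim} holds for every $l$, and for $l\equiv0\pmod{12}$ it reads
$$\G^k(M_{l,0})\simeq\G^k(S^4)\times\Omega^3G\times\Omega^7G.$$
These equivalences hold for every $k$ after localisation at any prime outside a finite set which depends only on $G$.
\end{cor}

Some condition on $k$ is unavoidable.

\begin{theorem}\label{t:fail}
Let $G=SU(n)$ with $n\geq4$.
\begin{enumerate}[(1)]
\item If $l\equiv0\pmod{12}$, then \eqref{e:claim} fails unless $n(n-1)$ divides $k$.
\item If some prime $p\geq5$ divides $n(n-1)$ but not $k$, then \eqref{e:claim} fails for every $l$.
\item If $n=4$ and $l\equiv0\pmod{12}$, then \eqref{e:claim} holds if and only if $60$ divides $k$.
\end{enumerate}
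\end{theorem}

For $m\geq2$ and a prime $p\geq5$ dividing $m$, it is stated in \cite[Theorem 1.3]{MS} that $\Omega^8_0G$ is always a $p$-local factor of $\Omega\G^k(M_{l,m})$. The same term is missing there. Write $\Omega^4G\{m\}$ for the homotopy fibre of the $m$-th power map of $\Omega^4G$, and $v_p$ for the $p$-adic valuation.

\begin{theorem}\label{t:torsion}
Let $m\geq2$, let $p\geq5$ be a prime and let $r=v_p(m)$. Localised at $p$, the space $\Omega\G^k(M_{l,m})$ is the homotopy fibre of
$$\Phi:\Omega G\times\Omega^4G\to\Omega^4G\times\Omega^7G,\qquad
\Phi(a,b)=\bigl(k\,\Omega\partial(a)+mb,\ k\,\Omega\lambda(b)\bigr).$$
Furthermore:
\begin{enumerate}[(1)]
\item if $r=0$, then $\G^0(M_{l,m})\simeq_{(p)}\Omega^7G\times G$;
\item if $k\,\Omega\lambda$ is $p$-locally nullhomotopic, then $\Omega\G^k(M_{l,m})\simeq_{(p)}\Omega^8G\times X_k$, where $X_k$ lies in a homotopy fibration $\Omega^4G\{m\}\to X_k\to\Omega G$;
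\item if $p^r$ divides $k$, then $\Omega\G^k(M_{l,m})\simeq_{(p)}\Omega^8G\times\Omega G\times\Omega^4G\{m\}$;
\item if $G=SU(5)$, $p=5$, $r\geq1$ and $5\nmid k$, then $\Omega^8_0G$ is not a $p$-local factor of $\Omega\G^k(M_{l,m})$.
\end{enumerate}
\end{theorem}

The proof of Theorem \ref{t:main} has two ingredients: the splitting $\Map(S^3,G)=\Omega^3G\rtimes G$ and one commutator identity. It needs no splitting of $\Sigma M_{l,0}$ or of $M_{l,0}/S^3$, no description of the cofibre of $\pi$, and no comparison between components of mapping spaces into $BG$.

\begin{remark}
That a gauge group over a sphere is the fibre of a Samelson product goes back to G.~W.~Whitehead \cite{Wh} and Lang \cite{La}. Wockel \cite{Wo} derived the resulting exact sequence from clutching functions, and Lemma \ref{l:fibre} is a version of this idea. The two summands of $l\omega^*+k\lambda$ mirror the two summands in James and Whitehead's formula for the attaching map of the top cell of $M_{l,0}$ \cite{JW}. Our counterexamples rest on a theorem of Bott \cite{Bo}, which Sutherland \cite{Su} applied in the same way to gauge groups over $S^4$. We know of no earlier correction of \eqref{e:claim}. The results of \cite{MS} on gauge groups over $S^7$ do not depend on \eqref{e:claim} and are not discussed here.
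\end{remark}

\section{Principal $G$-bundles over $M_{l,m}$ and their automorphisms}

Mapping spaces carry the compact-open topology, groups are based at $1$, and the unit ball $D^4$ is based at $1\in S^3$. We use without comment that pointwise multiplication in $\Omega^nG$ is homotopic to loop addition, and that a self-map of $S^n$ of degree $j$ induces the $j$-th power map of $\Omega^nG$.

In a $p$-local statement, $G$ is replaced by a topological group model of $\Omega(BG_{(p)})$. The classifying space of a gauge group over $X$ is a component of $\Map(X,BG)$ \cite{Go}, and for finite $X$ such components commute with localisation of the target \cite{HMR}, so this agrees with the convention of \cite{MS}. Our calculations with clutching functions are valid for any topological group and any pointed map $\epsilon$, so they apply to the localised group too.

\begin{proposition}\label{p:bundles}
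Every principal $G$-bundle over $M_{l,m}$ is isomorphic to some $P_k$, and $P_k\cong P_{k'}$ if and only if $k-k'\in m\Z$.
\end{proposition}

\begin{proof}
The space $M_{l,m}$ has cells in dimensions $0,3,4,7$, while $BG$ is $3$-connected with $\pi_4(BG)\cong\Z$. Two maps $M_{l,m}\to BG$ which agree on $H^4(-;\Z)$ are therefore homotopic on the $4$-skeleton, and the homotopy extends because $\pi_7(BG)=0$. By the Gysin sequence, $\pi^*:H^4(S^4)\to H^4(M_{l,m})$ is onto, with kernel generated by the Euler class $\pm m$.
\end{proof}

From now on we abbreviate
$$z=z(x,y)=x^{l+m}yx^{-l}\qquad(x,y\in S^3).$$
Write $S^4=D^4/S^3$. Then $M_{l,m}$ is the quotient of $D^4\times S^3$ by $(x,y)\sim(1,z)$ for $x\in S^3$. With a suitable choice of the sign of $\epsilon$, the bundle $P_k$ is the quotient of $D^4\times S^3\times G$ by $(x,y,g)\sim(1,z,\epsilon(x^k)^{-1}g)$. An automorphism of $P_k$ has the form $(x,y,g)\mapsto(x,y,F(x,y)g)$ for a map $F:D^4\times S^3\to G$, and such a formula respects the identifications exactly when
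\begin{equation}\label{e:glue}
F(x,y)=\epsilon(x^k)\,F(1,z)\,\epsilon(x^k)^{-1}\qquad(x,y\in S^3).
\end{equation}
For $x\in S^3$ define an automorphism $a_x$ of the group $\Map(S^3,G)$ by
$$a_x(h)(y)=\epsilon(x^k)\,h(z)\,\epsilon(x^k)^{-1};$$
note that $a_1$ is the identity. For a subgroup $H$ preserved by every $a_x$, put
$$\Gamma(H)=\{f:D^4\to H\mid f(x)=a_x(f(1))\text{ for all }x\in S^3\}.$$
Regarding $G$ as the subgroup of constant maps, we obtain from \eqref{e:glue}
\begin{equation}\label{e:gamma}
\G^k(M_{l,m})=\Gamma(\Map(S^3,G)),\qquad\G^k(S^4)=\Gamma(G).
\end{equation}

\begin{lemma}\label{l:fibre}
The space $\Gamma(H)$ is homeomorphic to the homotopy fibre of
$$d:H\to\Omega^3H,\qquad d(h)(x)=a_x(h)h^{-1}.$$
\end{lemma}

\begin{proof}
The assignment $f\mapsto(f(1),\,f\cdot f(1)^{-1})$ identifies $\Gamma(H)$ with the space of pairs $(h,u)$, where $h\in H$ and $u:D^4\to H$ is a pointed map extending $d(h)$. Since $D^4$ is the reduced cone on $S^3$, such a $u$ is the same thing as a path in $\Omega^3H$ from the constant map to $d(h)$.
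\end{proof}

For a pointed map $h:S^3\to G$, inserting $h(z)^{-1}h(z)$ in the definition of $d$ gives
\begin{equation}\label{e:key}
d(h)(x)(y)=[\epsilon(x^k),h(z)]\cdot h(z)h(y)^{-1}
=\lambda(h)(x^k\wedge z)\cdot\bigl(h(z)h(y)^{-1}\bigr).
\end{equation}
The map $(x,y)\mapsto(x,z)$ is an orientation preserving diffeomorphism of $S^3\times S^3$. Hence $(x,y)\mapsto x^k\wedge z$ has degree $k$.

\section{Homotopy decompositions of gauge groups}

\subsection{Torsion-free case}
Let $m=0$. Then $z(x,1)=1$, so every $a_x$ preserves the subgroup $\Omega^3G$ of $\Map(S^3,G)$.

\begin{lemma}\label{l:d}
The map $d:\Omega^3G\to\Omega^6G$ is homotopic to $k\lambda+l\omega^*$.
\end{lemma}

\begin{proof}
Both factors on the right of \eqref{e:key} equal $1$ when $x=1$ or $y=1$. So each defines a map $\Omega^3G\to\Omega^6G$, and $d$ is their sum. The first is homotopic to $k\lambda$, because $x\wedge y\mapsto x^k\wedge z$ has degree $k$.

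For the second, observe that $z=[x^l,y]\,y$. By cellular approximation there is a pointed homotopy $(u_t,v_t):S^3\to S^3\times S^3$ from the diagonal to a map into $S^3\vee S^3$. The expression
$$h\bigl([x^l,v_t(y)]\,u_t(y)\bigr)\,h\bigl(u_t(y)\bigr)^{-1}$$
equals $1$ when $x=1$ or $y=1$, so it defines a homotopy of maps $\Omega^3G\to\Omega^6G$. At $t=0$ it is $h(z)h(y)^{-1}$. At $t=1$ it is $h([x^l,v_1(y)])$, since for each $y$ either $u_1(y)=1$ or $v_1(y)=1$. As $x\wedge y\mapsto x^l\wedge v_1(y)$ has degree $l$, this last map is homotopic to $l\omega^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Each element of $\Map(S^3,G)$ is uniquely the product of a pointed map and a constant map, and every $a_x$ preserves both subgroups. By \eqref{e:gamma}, multiplication is therefore a homeomorphism
$$\Gamma(\Omega^3G)\times\G^k(S^4)\longrightarrow\G^k(M_{l,0}).$$
Lemmas \ref{l:fibre} and \ref{l:d} give $\Gamma(\Omega^3G)\simeq K_{l,k}$. The pointed gauge group corresponds to the pairs whose second entry $f$ has $f(1)=1$. Such an $f$ is a map $(D^4,S^3)\to(G,1)$, that is, an element of $\Omega^4G$.

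If $k=0$, then $\Gamma(\Omega^3G)$ is the space of maps $M_{l,0}\to G$ sending $s(S^4)$ to $1$, which is $\Map_*(Y_l,G)$. If $l=0$, then $z=y$ and $\Gamma(\Omega^3G)=\Omega^3\Gamma(G)$. Finally, the homotopy type of $K_{l,k}$ depends on $l$ only modulo $12$, since $12\,\omega^*\simeq*$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:valid}]
The adjoint of $\partial$ is a Samelson product in the finitely generated abelian group $[S^3\wedge G,G]$. It vanishes rationally, because $G$ is rationally homotopy commutative. So $\partial$ has finite order, and hence so has $\lambda\simeq\pm\Omega^3\partial$. If $k\lambda\simeq*$, then $K_{l,k}\simeq K_{l,0}\simeq\Map_*(Y_l,G)$. If also $12$ divides $l$, this is the fibre of a nullhomotopic map $\Omega^3G\to\Omega^6G$, namely $\Omega^3G\times\Omega^7G$. At a prime not dividing the order of $\partial$, the same argument applies to every $k$.
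\end{proof}

\subsection{Non-torsion-free case}
When $m\geq2$ the automorphisms $a_x$ no longer preserve $\Omega^3G$, so we apply Lemma \ref{l:fibre} to the whole group $H=\Map(S^3,G)$.

\begin{proof}[Proof of Theorem \ref{t:torsion}, except for part (4)]
The homeomorphism $h\mapsto(h(1),\,h\cdot h(1)^{-1})$ from $H$ to $G\times\Omega^3G$ turns $d$ into a map
$$d:G\times\Omega^3G\to\Omega^3G\times\Omega^6G.$$
The fibre of $\Omega d$ is $\Omega\G^k(M_{l,m})$. Being a loop map, $\Omega d$ is homotopic to the sum of its restrictions to the two factors. On $G$ we have $d(g)(x)(y)=\partial(g)(x^k)$, so this restriction of $d$ is homotopic to $(k\partial,*)$.

On $\Omega^3G$ we use \eqref{e:key}, whose two factors are pointed functions on $T=(S^3\times S^3)/(1\times S^3)$. After looping, their product becomes a sum. By Hopf's classification theorem, the map $T\to S^6$ given by $x^k\wedge z$ is homotopic to the one given by $x^k\wedge y$. So the first factor is homotopic to $(*,k\lambda)$. The second has first coordinate $h\mapsto(x\mapsto h(x^m))$, which is the $m$-th power map up to homotopy, and second coordinate
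$$\beta(h)(x\wedge y)=h(z)\,h(y)^{-1}\,h(x^m)^{-1}.$$
To obtain $\Omega d\simeq\Phi$ at $p\geq5$, it is enough to show that $24\,\Omega\beta\simeq*$. Let $\tau:S^7\to\Sigma(S^3\times S^3)$ be a right homotopy inverse of the suspension of the collapse $S^3\times S^3\to S^6$. Viewing $z$, $y$ and $x^m$ as maps $S^3\times S^3\to S^3$, we get
$$\Omega\beta\simeq(\Sigma z\circ\tau)^*-(\Sigma y\circ\tau)^*-(\Sigma x^m\circ\tau)^*:\Omega^4G\to\Omega^7G.$$
Each term is precomposition with some $\theta\in\pi_7(S^4)$. Under $G\simeq\Omega BG$ it becomes precomposition with $\Sigma\theta\in\pi_8(S^5)\cong\Z_{24}$, so it is annihilated by $24$. This proves the first assertion.

(1) We have $\G^0(M_{l,m})=\Map(M_{l,m},G)\cong\Map_*(M_{l,m},G)\times G$. If $p\nmid m$, the collapse $M_{l,m}\to S^7$ is an isomorphism on $p$-local homology, so the first factor is $p$-locally $\Omega^7G$.

(2) The second coordinate of $\Phi$ is nullhomotopic, so the fibre of $\Phi$ is $\Omega^8G\times X_k$, where $X_k$ is the fibre of $(a,b)\mapsto k\,\Omega\partial(a)+mb$. The projection $X_k\to\Omega G$ has fibre $\Omega^4G\{m\}$.

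(3) By Proposition \ref{p:bundles} we may add any multiple of $m$ to $k$. As $p^r$ divides $k$, we can in this way make $k$ divisible by the $p$-part of the order of $\partial$. Then $k\partial$ and $k\lambda$ are $p$-locally nullhomotopic, and $\Phi$ becomes $(a,b)\mapsto(mb,*)$.
\end{proof}

\section{Distinguishing homotopy types of $SU(n)$-gauge groups}

We need the following results of Bott. For $2\leq i<2n$, the group $\pi_i(SU(n))$ is stable, and is $\Z$ for odd $i$ and $0$ for even $i$. The next group is $\pi_{2n}(SU(n))\cong\Z_{n!}$. If $a,b\geq1$ and $a+b+1=n$, the Samelson product of generators of $\pi_{2a+1}(SU(n))$ and $\pi_{2b+1}(SU(n))$ is $a!\,b!$ times a generator of $\pi_{2n}(SU(n))$ \cite[Theorem 1]{Bo}. In particular, if $\alpha$ generates $\pi_{2n-3}(SU(n))$, then
\begin{equation}\label{e:bott}
\langle\epsilon,\alpha\rangle\in\pi_{2n}(SU(n))\quad\text{has order }n(n-1).
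\end{equation}

\begin{proof}[Proof of Theorem \ref{t:fail}]
Suppose that \eqref{e:claim} holds. Finitely generated abelian groups can be cancelled from direct sums, so Theorem \ref{t:main} gives $\pi_j(K_{l,k})\cong\pi_j(K_{l,0})$ for all $j\geq1$. Consider the exact sequence
\begin{equation}\label{e:les}
\pi_{j+4}(G)\xrightarrow{\ l\omega^*+k\lambda\ }\pi_{j+7}(G)\longrightarrow\pi_j(K_{l,k})\longrightarrow\pi_{j+3}(G).
\end{equation}
For $j=2n-7$ the last group vanishes and the first is generated by $\alpha$. Thus $\pi_{2n-7}(K_{l,k})$ is the quotient of $\Z_{n!}$ by the element $lw\pm k\langle\epsilon,\alpha\rangle$, where $w$ is the image of $\alpha$ under $\omega^*$ and $12w=0$.

If $12$ divides $l$, comparing orders with the case $k=0$ gives $k\langle\epsilon,\alpha\rangle=0$. For arbitrary $l$, the same comparison shows that the $p$-primary part of $k\langle\epsilon,\alpha\rangle$ vanishes for every $p\geq5$. By \eqref{e:bott}, this proves (1) and (2).

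Now let $n=4$ and let $12$ divide $l$. By (1), $12$ divides $k$. Take $j=3$ in \eqref{e:les}. Since $\pi_6(SU(4))=0$ and $\pi_{10}(SU(4))$ is finite, comparing orders gives $k\langle\epsilon,\alpha'\rangle=0$ for a generator $\alpha'$ of $\pi_7(SU(4))$. The image of $\langle\epsilon,\alpha'\rangle$ in $\pi_{10}(SU(5))$ has order $20$ by \eqref{e:bott}. Hence $60$ divides $k$. Conversely, Cutler and Theriault proved that $\Omega\partial$ has order $60$ for $SU(4)$ \cite[Theorem 2.3]{CT}. So $60\lambda\simeq*$, and Corollary \ref{c:valid} applies. This converse is our only use of \cite{CT}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:torsion}(4)]
Localise at $5$. For $G=SU(5)$, the exact sequence of the homotopy fibre of $\Phi$ contains
$$\Z_{(5)}\xrightarrow{\ \Phi_*\ }\Z_{(5)}\oplus\Z_5\longrightarrow\pi_2(\Omega\G^k(M_{l,m}))\longrightarrow\Z_{(5)}.$$
The three known groups are $\pi_4(G)\oplus\pi_7(G)$, $\pi_7(G)\oplus\pi_{10}(G)$ and $\pi_3(G)\oplus\pi_6(G)$. Since $5\nmid k$, \eqref{e:bott} gives $\Phi_*(1)=(m,u)$ with $u\neq0$. The cokernel of $\Phi_*$ is therefore cyclic of order $5^{r+1}$, and it is the torsion subgroup of $\pi_2(\Omega\G^k(M_{l,m}))$. As $r\geq1$, it has no direct summand isomorphic to $\pi_2(\Omega^8_0G)\cong\Z_5$.
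\end{proof}

\begin{remark}\label{r:check}
The counterexample in the introduction can be checked without Theorem \ref{t:main}. Let $G=SU(4)$ and $\G=\G^1(S^4)$. The bundle $P_1$ over $S^3\times S^4$ is $S^3\times Q_1$, so the exponential law gives
$$\G^1(S^3\times S^4)=\Map(S^3,\G)\cong\G\times\Omega^3\G.$$
The evaluation fibration $\Omega^4G\to\G\to G$ has connecting homomorphism $\pm\langle\epsilon,-\rangle$ \cite{La,Wo}. It gives $\pi_1(\G)\cong\pi_5(G)\cong\Z$ and an exact sequence
$$\pi_5(G)\xrightarrow{\ \pm\langle\epsilon,-\rangle\ }\pi_8(G)\cong\Z_{24}\longrightarrow\pi_4(\G)\longrightarrow\pi_4(G)=0.$$
By \eqref{e:bott}, $\pi_4(\G)\cong\Z_2$. Therefore
$$\pi_1(\G^1(S^3\times S^4))\cong\Z\oplus\Z_2,\qquad\pi_1(\G\times\Omega^3G\times\Omega^7G)\cong\Z\oplus\Z_{24}.$$
\end{remark}

\begin{remark}
The step of \cite{MS} that fails is Lemma 4.2. There the homotopy fibre of
$$\pi^*:\Map^k_*(S^4,BG)\to\Map^k_*(M_{l,0},BG)$$
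is identified with the fibre for $k=0$ by translating between the components of $\Omega^4BG$. This requires a compatible equivalence between the components of the target, and in general there is none. Indeed, the loop spaces of those components are $\Omega^4G\times K_{l,k}$, whose homotopy groups we have seen to depend on $k$.
\end{remark}

\end{document}
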